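\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\don}{\mathbf 1}
\newcommand{\blank}{{\circ}}

\begin{document}

\title{Shift-Invariance of the Colored TASEP, One Clock Ring at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhang's multi-time shift-invariance of the colored TASEP. The rings of the Poisson clocks are shifted one after another, and at each step the change in probability is a telescoping sum that vanishes. The only tool is the variational formula for the height function. In particular, the single-time shift-invariance, which the original proof imports from the stochastic six-vertex model, is not assumed. The argument needs fewer ordering hypotheses than the original theorem, and so answers a question of Zhang. We also recover the identity between the finishing times of the oriented swap process and exponential last-passage times.
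\end{abstract}

\section{Introduction}

In the Totally Asymmetric Simple Exclusion Process (TASEP), particles on $\Z$ step to the right at rate one, and steps onto occupied sites are suppressed. In the colored TASEP every site holds a particle, and every particle has a color in $\Z$. We refer to the edge $(x,x+1)$ as \emph{edge $x$}, and equip the edges with independent rate-one Poisson clocks. A ring at edge $x$ puts the colors at sites $x$ and $x+1$ in decreasing order. We write $\zeta_t(x)$ for the color at site $x$ at time $t$, and always start from $\zeta_0(x)=x$.

The law of this process is unchanged when all sites and all colors are translated together. Zhang \cite{Zha} found that certain joint laws survive even when only some of the observables are translated, and used this to settle a conjecture on the oriented swap process. His proof starts from a single-time identity, obtained from the colored stochastic six-vertex model \cite{BGW,Gal}, and extends it to several times by an analytic argument. Here we prove his theorem directly from the definition of the process.

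\subsection{Passage times and last-passage percolation}

For $A\in\Z$ and $B,C\in\N=\{1,2,\ldots\}$, the \emph{passage time} is
\[
T^A_{B,C}=\inf\big\{t\ge0:\ \#\{z>A+B-C:\ \zeta_t(z)\le A\}\ge C\big\}.
\]
The sites carrying colors $\le A$ evolve as an uncolored TASEP. Its $C$-th particle from the right starts at $A+1-C$ and takes its $B$-th step, across edge $A+B-C$, at time $T^A_{B,C}$. That step becomes possible once this particle has taken $B-1$ steps and the one ahead of it has taken $B$. Hence, with $T^A_{0,C}=T^A_{B,0}=0$,
\begin{equation}\label{eq:rec}
T^A_{B,C}\ \text{ is the time of the first ring at edge $A+B-C$ after }\ \max\{T^A_{B-1,C},\,T^A_{B,C-1}\}.
\end{equation}
This is a pathwise statement. It remains true for a finite, deterministic set of rings, with the value $\infty$ when no suitable ring exists. By induction on $B+C$ it gives
\begin{equation}\label{eq:local}
T^A_{B,C}\ \text{ depends only on the rings at edges $x$ with }A-C<x<A+B.
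\end{equation}

Let $L_{B,C}$ be the last-passage percolation (LPP) time from $(1,1)$ to $(B,C)$, that is, the largest total weight of an up-right path when the vertices have i.i.d.\ $\mathrm{Exp}(1)$ weights. By \eqref{eq:rec} and the memoryless property, for each fixed $A$ the array $\{T^A_{B,C}\}_{B,C\in\N}$ has the law of $\{L_{B,C}\}_{B,C\in\N}$. This is Rost's correspondence \cite{Ros}, and we need it only in Section \ref{sec:osp}.

\subsection{Colored TASEP identities}

Following \cite{Zha}, attach to $T^A_{B,C}$ the lattice rectangle $\cR^A_{B,C}=([1+A,B+A]\times[1-A,C-A])\cap\Z^2$, and write
\[
\cR^A_{B,C}\le\cR^{A'}_{B',C'}\quad\text{if}\quad A\le A',\quad A+B\ge A'+B',\quad A-C\ge A'-C'.
\]
Geometrically, the first rectangle crosses the second from left to right. The main theorem of \cite{Zha} is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Zha}}]\label{thm:main}
Fix integers $1\le\iota<g$ and $k_1,\ldots,k_g\in\N$. For $1\le i\le g$ and $1\le j\le k_i$, let $A_{i,j}\in\Z$ and $B_{i,j},C_{i,j}\in\N$ be given, and put $A^+_{i,j}=A_{i,j}+\don[i>\iota]$. Assume that
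\[
\cR^{A_{i,j}}_{B_{i,j},C_{i,j}}\le\cR^{A_{i',j'}}_{B_{i',j'},C_{i',j'}}
\quad\text{and}\quad
\cR^{A^+_{i,j}}_{B_{i,j},C_{i,j}}\le\cR^{A^+_{i',j'}}_{B_{i',j'},C_{i',j'}}
\]
whenever $i<i'$, $1\le j\le k_i$ and $1\le j'\le k_{i'}$. Then
\[
\Big\{\max_{1\le j\le k_i}T^{A_{i,j}}_{B_{i,j},C_{i,j}}\Big\}_{i=1}^g
\ \overset{d}{=}\
\Big\{\max_{1\le j\le k_i}T^{A^+_{i,j}}_{B_{i,j},C_{i,j}}\Big\}_{i=1}^g .
\]
\end{theorem}

Our argument only ever compares one passage time that stays with one that moves, so we can dispense with the groups and the maxima. Let $I$ and $J$ be disjoint, nonempty, finite index sets. For each $i\in I\cup J$ fix $A_i\in\Z$ and $B_i,C_i\in\N$, and put $A_i^+=A_i+\don[i\in J]$. What we prove is the following statement.

\begin{theorem}\label{thm:gen}
Let $t_i\ge0$ for $i\in I\cup J$. Assume that for all $i\in I$ and $j\in J$:
\begin{enumerate}
\item[(a)] $A_i\le A_j$ and $A_i+B_i-C_i\ge A_j^++B_j-C_j$;
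\item[(b)] if $t_i<t_j$, then $A_i+B_i\ge A_j^++B_j$;
\item[(c)] if $t_i>t_j$, then $A_i-C_i\ge A_j^+-C_j$.
\end{enumerate}
Then
\begin{equation}\label{eq:gen}
\PP\Big[T^{A_i}_{B_i,C_i}\le t_i,\ \forall i\in I\cup J\Big]
=\PP\Big[T^{A_i^+}_{B_i,C_i}\le t_i,\ \forall i\in I\cup J\Big].
\end{equation}
\end{theorem}

\begin{cor}\label{cor:joint}
If $\cR^{A_i}_{B_i,C_i}\le\cR^{A_j}_{B_j,C_j}$ and $\cR^{A_i}_{B_i,C_i}\le\cR^{A_j^+}_{B_j,C_j}$ for all $i\in I$ and $j\in J$, then
\[
\big\{T^{A_i}_{B_i,C_i}\big\}_{i\in I\cup J}\overset{d}{=}\big\{T^{A_i^+}_{B_i,C_i}\big\}_{i\in I\cup J}.
\]
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:joint} and Theorem \ref{thm:main}]
The hypothesis of the corollary is equivalent to
\begin{equation}\label{eq:three}
A_i\le A_j,\qquad A_i+B_i\ge A_j^++B_j,\qquad A_i-C_i\ge A_j^+-C_j\qquad(i\in I,\ j\in J).
\end{equation}
Adding the last two inequalities to $-A_i\ge-A_j^+$ gives the second half of (a). So \eqref{eq:gen} holds for every choice of the $t_i$, and the two joint distribution functions agree. For Theorem \ref{thm:main}, let $I$ consist of the pairs $(i,j)$ with $i\le\iota$ and $J$ of those with $i>\iota$. Apply the corollary, and then take the maximum within each group.
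\end{proof}

Corollary \ref{cor:joint} gives a positive answer to \cite[Question 6.3]{Zha}. Theorem \ref{thm:gen} also extends \cite[Example 6.1]{Zha} from two passage times to any number, as was asked for there.

\subsubsection{Discussion of related work}

When all the $t_i$ coincide, (b) and (c) are vacuous, and Theorem \ref{thm:gen} is the single-time shift-invariance. That case was known as a degeneration of identities for the colored stochastic six-vertex model; see \cite{BGR} and \cite[Theorem 1.7]{Zha}. Borodin, Gorin and Wheeler \cite{BGW} proved such identities by Yang--Baxter integrability and Lagrange interpolation, and Galashin \cite{Gal} generalized them using the Hecke algebra. Dauvergne \cite{Dau} obtained analogous results for LPP from the RSK correspondence. In LPP the different starting points are coupled differently from the colors here.

The only earlier proof of Theorem \ref{thm:main} that we know is that of \cite{Zha}. On top of the single-time identity, it uses a decomposition at stopping times, two nested inductions, the analyticity of certain densities, and sharp asymptotics for events in which particles move very fast. None of these appears below.

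Our ingredients are classical. The variational formula \eqref{eq:var} goes back to Sepp\"al\"ainen \cite{Sep99}, as does the link between its minimizers and second-class particles \cite{Sep01}, which underlies Lemma \ref{lem:sep}. The same formula describes the TASEP as a directed metric \cite{DZ}, and the Demazure product as a min-plus matrix product \cite{Tis,Pfl}. We include the few lines needed to prove it. Changing one random input at a time is Lindeberg's replacement method, and the notion of a pivotal input is borrowed from percolation. Moving the letters of a word by one unit also recalls Little's bijection on reduced words \cite{Lit}, though we do not use it. What appears to be new is Proposition \ref{prop:piv}, which makes each replacement exact.

\subsection{The oriented swap process}

The oriented swap process (OSP) of Angel, Holroyd and Romik \cite{AHR} is the colored TASEP on $\{1,\ldots,N\}$, driven by the clocks at edges $1,\ldots,N-1$. Its \emph{finishing time} $U_N(k)$ is the time of the last swap across edge $k$. The next identity was conjectured by Bisi, Cunden, Gibbons and Romik \cite{BCGR}. Bufetov, Gorin and Romik \cite{BGR} proved it for the maxima of the two vectors, and Zhang proved it in full.

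\begin{theorem}[{\cite[Theorem 1.8]{Zha}}]\label{thm:osp}
For every $N\ge2$, we have $\{U_N(k)\}_{k=1}^{N-1}\overset{d}{=}\{L_{k,N-k}\}_{k=1}^{N-1}$.
\end{theorem}

\section{Proof strategy}

Only finitely many clocks matter. Given the times at which they ring, the edges at which the rings occur form a uniformly random word $w$. Let $E(w)$ indicate that the passage times indexed by $I$ meet their deadlines $t_i$, and let $F(w)$ indicate the same for the shifted passage times indexed by $J$. Write $w^+$ for $w$ with every letter increased by one. We must show that $E(w)F(w)$ and $E(w)F(w^+)$ have the same mean.

We increase the letters in the argument of $F$ one by one, from first to last. A single step changes the mean by a multiple of
\[
\sum_{u,v}\sum_x E(uxv)\,\big[F(u^+(x+1)v)-F(u^+xv)\big],
\]
where $x$ is the current letter, $u$ is the word before it, and $v$ is the word after it. If $E(uxv)$ did not depend on $x$, the inner sum would telescope to zero. So it is enough to show that the bracket vanishes whenever the ring $x$ is \emph{pivotal} for $E$, meaning that ignoring it changes the value of $E$.

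\begin{ex}
Let us compare $(T^0_{2,1},T^0_{1,2})$ with $(T^0_{2,1},T^1_{1,2})$, the smallest case of \cite[Example 2.1]{Zha}. Here $E$ asks that the subsequence $0,1$ be completed by one deadline, and $F$ asks that the subsequence $1,0$ be completed by another. Suppose that $x$ is pivotal for $E$, so that $x\in\{0,1\}$.

If $x=1$, then $u$ contains a $0$. Thus $u^+$ already contains a $1$, and a further $1$ or $2$ is of no use to $F$. If $x=0$, then $u$ contains no $0$, and $v$ contains a $1$ that comes before all of its $0$'s. In both $u^+0v$ and $u^+1v$, the subsequence $1,0$ is then first completed at the first $0$ of $v$, if there is one, and otherwise never. In either case the bracket is zero.
\end{ex}

In general we show that if $x$ is pivotal for $E$, then neither $x$ nor $x+1$ is pivotal for $F$. The letter $x$ is excluded by the past $u$, since one site would need a color that is both $\le A_i$ and $>A_j$. The letter $x+1$ is excluded by the future $v$. A ring at edge $x$ is felt only strictly to the left of where a ring at edge $x+1$ is felt, whereas by (a) the event $E$ is observed weakly to the right of $F$.

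\subsection*{Organization of the remaining text}
Section \ref{sec:prelim} contains two deterministic lemmas on height functions. In Section \ref{sec:setup} we state the proposition on pivotal rings and deduce Theorem \ref{thm:gen} from it. The proposition is proved in Section \ref{sec:piv}, and Theorem \ref{thm:osp} in Section \ref{sec:osp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and height functions}

A \emph{word} is a finite sequence of integers, read from left to right as a list of edges that ring. Juxtaposition denotes concatenation. We let $\zeta^w$ be the coloring obtained from $\zeta_0$ by performing the rings in $w$.

For $h:\Z\to\Z$ and $x\in\Z$, the \emph{flip} $h^x$ agrees with $h$ away from $x$ and has
\[
h^x(x)=1+\min\{h(x-1),h(x+1)\}.
\]
For a word $w$, we obtain $h^w$ by performing its flips in order, so that $h^{uv}=(h^u)^v$. Flips preserve pointwise inequalities, and they commute with adding constants and with taking pointwise minima. The first two properties give
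\begin{equation}\label{eq:contract}
\|h_1^w-h_2^w\|_\infty\le\|h_1-h_2\|_\infty .
\end{equation}

Call $h$ a \emph{profile} if $|h(y)-h(y-1)|=1$ for all $y$, and say that it has a \emph{valley} at $x$ if $h(x\pm1)=h(x)+1$. For a profile, the flip at $x$ raises $h(x)$ by $2$ if $x$ is a valley, and does nothing otherwise. Hence $h^w$ is again a profile, $h^w\ge h$, and $h^{xv}\ge h^v$.

The basic profiles are the wedges $V_a(y)=|y-a|$. By translation,
\begin{equation}\label{eq:transl}
V_{a+1}^{w^+}(y)=V_a^w(y-1).
\end{equation}

\begin{lemma}\label{lem:height}
For every word $w$ and all $a,x,y\in\Z$,
\begin{gather}
V_a^w(y)=y-a+2\,\#\{z>y:\ \zeta^w(z)\le a\},\label{eq:count}\\
V_a^w\text{ has a valley at }x\iff\zeta^w(x)\le a<\zeta^w(x+1).\label{eq:valley}
\end{gather}
Moreover, for every profile $h$,
\begin{equation}\label{eq:var}
h^w(y)=\min_{a\in\Z}\big\{h(a)+V_a^w(y)\big\}.
\end{equation}
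\end{lemma}

\begin{proof}
Let $H(y)$ be the right side of \eqref{eq:count}. For the empty word it equals $|y-a|$. In general $H(y)-H(y-1)=1-2\cdot\don[\zeta^w(y)\le a]$, so $H$ is a profile, and it has a valley at $x$ exactly when $\zeta^w(x)\le a<\zeta^w(x+1)$. This is also exactly when a further ring at edge $x$ changes the set of sites with colors $\le a$. In that case the ring raises $H(x)$ by $2$ and changes no other value. So rings act on $H$ as flips, and \eqref{eq:count} and \eqref{eq:valley} follow by induction on the length of $w$.

Since $h$ is $1$-Lipschitz, $h=\min_a\{h(a)+V_a\}$. Applying the flips in $w$ to both sides gives \eqref{eq:var}.
\end{proof}

\subsection{The effect of a single ring}

The effects of rings at two adjacent edges are separated by a site that does not depend on the profile.

\begin{lemma}\label{lem:sep}
Let $v$ be a word, let $x\in\Z$, and let $q$ be the site with $\zeta^v(q)=x+1$. Then for every profile $h$,
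\[
h^{xv}(y)=h^v(y)\ \text{ for }y\ge q,\qquad\qquad h^{(x+1)v}(y)=h^v(y)\ \text{ for }y<q.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:count}, $V^v_{x+1}(y)-V^v_x(y)$ equals $-1$ if $y\ge q$, and $+1$ if $y<q$. Suppose that $y\ge q$. Since $h(x+1)\le h(x)+1$, in the formula \eqref{eq:var} for $h^v(y)$ the term $a=x+1$ is no larger than the term $a=x$, and the latter can be omitted. The same holds with $h^x$ in place of $h$. These two profiles agree away from $x$, so $h^{xv}(y)=h^v(y)$. If $y<q$, the term $a=x+1$ can be omitted instead, which gives the second identity.
\end{proof}

\section{Interpolation setup}\label{sec:setup}

In this section and the next we work under the hypotheses of Theorem \ref{thm:gen}. By \eqref{eq:local}, we can choose $M\in\N$ so that all passage times in \eqref{eq:gen} depend only on edges $x$ with $|x|<M$. Switch off the clocks outside $K=\{-M,\ldots,M\}$.

Condition on the times $s_1<\cdots<s_n$ of all remaining rings up to time $\max_i t_i$. The edges at which they occur are independent and uniform on $K$, and so form a uniform word $w\in K^n$. For $i\in I\cup J$ put
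\[
n_i=\#\{r:\ s_r\le t_i\},\qquad y_i=A_i^++B_i-C_i,\qquad \ell_i=B_i+C_i.
\]
For any word $w$ of length $n$, let $w|m$ be its prefix of length $m$, and define
\[
\chi_i(w)=\don\Big[V_{A_i^+}^{\,w|n_i}(y_i)\ge\ell_i\Big],\qquad
E(w)=\prod_{i\in I}\chi_i(w),\qquad F(w)=\prod_{j\in J}\chi_j(w).
\]
By \eqref{eq:count}, $\chi_i(w)$ is the indicator of $T^{A_i^+}_{B_i,C_i}\le t_i$ when the edges in $w$ ring at times $s_1,\ldots,s_n$. For $j\in J$, \eqref{eq:transl} then shows that $\chi_j(w^+)$ is the indicator of $T^{A_j}_{B_j,C_j}\le t_j$. It therefore suffices to prove
\begin{equation}\label{eq:words}
\sum_{w\in K^n}E(w)F(w^+)=\sum_{w\in K^n}E(w)F(w).
\end{equation}

To describe an ignored ring we allow a blank letter $\blank$, which occupies a position in the word but acts as the identity. By \eqref{eq:local}, replacing a letter $x$ with $|x|\ge M$ by a blank changes no $\chi_i$.

\begin{prop}\label{prop:piv}
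Let $u,v$ be words of total length $n-1$, and let $x\in\Z$. If $E(uxv)\ne E(u\blank v)$, then
\[
F(u^+xv)=F(u^+\blank v)=F(u^+(x+1)v).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For $0\le r\le n$, let $w^{(r)}$ be $w$ with its first $r$ letters increased by one, and let $S_r=\sum_{w\in K^n}E(w)F(w^{(r)})$. For $1\le r\le n$, summing over $u\in K^{r-1}$ and $v\in K^{n-r}$, we have
\[
S_r-S_{r-1}=\sum_{u,v}\ \sum_{x=-M}^{M}E(uxv)\,\big[F(u^+(x+1)v)-F(u^+xv)\big].
\]
By Proposition \ref{prop:piv}, we may replace $E(uxv)$ by $E(u\blank v)$ in every term. The sum over $x$ then telescopes:
\[
S_r-S_{r-1}=\sum_{u,v}E(u\blank v)\,\big[F(u^+(M+1)v)-F(u^+(-M)v)\big].
\]
This is zero, because both $M+1$ and $-M$ can be replaced by a blank. Hence $S_n=S_0$, which is \eqref{eq:words}.
\end{proof}

\section{Pivotal rings}\label{sec:piv}

\begin{proof}[Proof of Proposition \ref{prop:piv}]
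Let $r-1$ be the length of $u$. Choose $i\in I$ with $\chi_i(uxv)\ne\chi_i(u\blank v)$; necessarily $n_i\ge r$. Fix any $j\in J$. We show that $\chi_j$ takes the same value on the three words in the conclusion. This is clear if $n_j<r$, so assume that $n_j\ge r$.

Put $v_i=v|(n_i-r)$ and $v_j=v|(n_j-r)$. The two relevant profiles just before the $r$-th ring are
\[
\phi=V_{A_i}^{u},\qquad\psi=V_{A_j+1}^{u^+}.
\]
Since an extra flip can only raise a profile, the choice of $i$ means that
\begin{equation}\label{eq:pivE}
\phi^{v_i}(y_i)<\ell_i\le\phi^{xv_i}(y_i).
\end{equation}

\medskip
\noindent\textbf{Step 1: the letter $x$.}
By \eqref{eq:pivE} we have $\phi^x\ne\phi$, so $\phi$ has a valley at $x$. Then \eqref{eq:valley} and (a) give $\zeta^u(x)\le A_i\le A_j$. By \eqref{eq:valley} again, $V^u_{A_j}$ has no valley at $x-1$, and so by \eqref{eq:transl} $\psi$ has no valley at $x$. Thus $\psi^x=\psi$, and $\chi_j(u^+xv)=\chi_j(u^+\blank v)$.

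\medskip
\noindent\textbf{Step 2: the letter $x+1$.}
Suppose for a contradiction that $\chi_j(u^+(x+1)v)\ne\chi_j(u^+\blank v)$, that is,
\begin{equation}\label{eq:pivF}
\psi^{v_j}(y_j)<\ell_j\le\psi^{(x+1)v_j}(y_j).
\end{equation}
Let $p$ be the shorter of $v_i$ and $v_j$. At the earlier of the two deadlines, the profiles without and with the $r$-th ring are
\[
\phi_0=\phi^p,\qquad\phi_1=\phi^{xp},\qquad\psi_0=\psi^p,\qquad\psi_1=\psi^{(x+1)p}.
\]
Lemma \ref{lem:sep} provides a single site $q$ such that
\begin{equation}\label{eq:sep}
\phi_0=\phi_1\ \text{ on }[q,\infty),\qquad\psi_0=\psi_1\ \text{ on }(-\infty,q).
\end{equation}
Also, $\phi^x(y)=V^{ux}_{A_i}(y)$, while $\psi^{x+1}(y)=V^{ux}_{A_j}(y-1)$ by \eqref{eq:transl}. By \eqref{eq:contract}, and because profiles have unit steps, these differ by at most $D:=A_j-A_i+1=A_j^+-A_i$. Using \eqref{eq:contract} once more,
\begin{equation}\label{eq:close}
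\|\phi_1-\psi_1\|_\infty\le D.
\end{equation}

\smallskip
\noindent\emph{Case $n_i=n_j$.}
Here $p=v_i=v_j$, so \eqref{eq:pivE}, \eqref{eq:pivF} and \eqref{eq:sep} give $y_i<q\le y_j$. But (a) says that $y_i\ge y_j$.

\smallskip
\noindent\emph{Case $n_i>n_j$.}
Here $p=v_j$, so \eqref{eq:pivF} and \eqref{eq:sep} give $q\le y_j$. Hence $\phi_0=\phi_1$ on $[y_j,\infty)$, and \eqref{eq:close} and \eqref{eq:pivF} give $\phi_0(y_j)\ge\psi_1(y_j)-D\ge\ell_j-D$. Write $v_i=pp'$. By \eqref{eq:var},
\[
\phi^{v_i}(y_i)=\min_a\big\{\phi_0(a)+V_a^{p'}(y_i)\big\}.
\]
In a term with $a\ge y_j$ we may replace $\phi_0$ by $\phi_1$, so the term is at least $\phi_1^{p'}(y_i)=\phi^{xv_i}(y_i)\ge\ell_i$. Since $\phi_0$ is a profile and $V_a^{p'}\ge V_a$, a term with $a<y_j$ is at least
\[
\phi_0(y_j)-(y_j-a)+(y_i-a)\ \ge\ \ell_j-D+y_i-y_j\ =\ \ell_i+2\big[(A_i-C_i)-(A_j^+-C_j)\big].
\]
As $n_i>n_j$ forces $t_i>t_j$, this is at least $\ell_i$ by (c). So $\phi^{v_i}(y_i)\ge\ell_i$, contradicting \eqref{eq:pivE}.

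\smallskip
\noindent\emph{Case $n_i<n_j$.}
This is the mirror image. Now $p=v_i$, so \eqref{eq:pivE} and \eqref{eq:sep} give $y_i<q$. Hence $\psi_0=\psi_1$ on $(-\infty,y_i]$, and $\psi_0(y_i)\ge\phi_1(y_i)-D\ge\ell_i-D$. Write $v_j=pp'$, so that
\[
\psi^{v_j}(y_j)=\min_a\big\{\psi_0(a)+V_a^{p'}(y_j)\big\}.
\]
A term with $a\le y_i$ is at least $\psi_1^{p'}(y_j)\ge\ell_j$. A term with $a>y_i$ is at least
\[
\psi_0(y_i)-(a-y_i)+(a-y_j)\ \ge\ \ell_i-D+y_i-y_j\ =\ \ell_j+2\big[(A_i+B_i)-(A_j^++B_j)\big].
\]
As $t_i<t_j$, this is at least $\ell_j$ by (b). So $\psi^{v_j}(y_j)\ge\ell_j$, contradicting \eqref{eq:pivF}.
\end{proof}

This completes the proof of Theorem \ref{thm:gen}, and with it those of Corollary \ref{cor:joint} and Theorem \ref{thm:main}.

\section{The identity between OSP and LPP}\label{sec:osp}

We use the same sequence of shifts as \cite[Section 7]{Zha}.

\begin{proof}[Proof of Theorem \ref{thm:osp}]
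Obtain the OSP from the colored TASEP by switching off all clocks except those at edges $1,\ldots,N-1$. By \eqref{eq:local}, this does not change $T^{N-k}_{k,N-k}$. In the OSP, that passage time is the first moment at which the colors $1,\ldots,N-k$ fill the sites $k+1,\ldots,N$. It is the time of a swap across edge $k$. From then on, every color at sites $1,\ldots,k$ exceeds every color at sites $k+1,\ldots,N$, so no further swap crosses this edge. Thus $U_N(k)=T^{N-k}_{k,N-k}$.

For $1\le m\le N-1$, let $X^m=\{T^{\min(i,m)}_{N-i,\,i}\}_{i=1}^{N-1}$. Given $m\le N-2$, take
\[
I=\{1,\ldots,m\},\qquad J=\{m+1,\ldots,N-1\},\qquad(A_i,B_i,C_i)=(\min(i,m),\,N-i,\,i).
\]
For $i\in I$ and $j\in J$, the conditions \eqref{eq:three} read $i\le m$, $N\ge m+1+N-j$ and $0\ge m+1-j$, and all three hold. Corollary \ref{cor:joint} therefore gives $X^m\overset{d}{=}X^{m+1}$. Consequently
\[
\{U_N(N-i)\}_{i=1}^{N-1}=X^{N-1}\overset{d}{=}X^1=\{T^1_{N-i,\,i}\}_{i=1}^{N-1}\overset{d}{=}\{L_{N-i,\,i}\}_{i=1}^{N-1},
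\]
where the last step is Rost's correspondence. Setting $k=N-i$ gives the theorem.
\end{proof}

\end{document}
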